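\documentclass[11pt,letterpaper]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremletter}{Theorem}
\renewcommand{\thetheoremletter}{\Alph{theoremletter}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Sph}{\mathbb S}
\newcommand{\vol}{\operatorname{Vol}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\barX}{\overline X}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}

\title[A short proof of Chang's inequality]{A short proof of Chang's relative comparison inequality for Poincar\'e--Einstein manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

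\begin{document}

\begin{abstract}
Chang conjectured, and N.~Wu proved, a sharp lower bound for the type-I Escobar--Yamabe constant of a Poincar\'e--Einstein manifold in terms of the Yamabe constant of its conformal infinity, with equality only for hyperbolic space. We give a short proof: the bound is the integral of the Gursky--Han inequality with respect to the boundary mean curvature. The argument is the same in all dimensions and does not use the positive mass theorem.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Deciding which conformal manifolds bound a Poincar\'e--Einstein metric is known as the conformal fill-in problem. Let $\barX$ be a smooth compact connected manifold of dimension $N=n+1\ge3$, with interior $X$ and boundary $M$. We call $(X,g_+)$ \emph{Poincar\'e--Einstein} if $\Ric_{g_+}=-ng_+$ and, for a defining function $\rho$ of $M$, the \emph{compactification} $\bar g=\rho^2g_+$ is a smooth metric on $\barX$. Its \emph{conformal infinity} is $(M,[h])$, where $h=\bar g|_{TM}$.

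Fill-ins exist for all classes near the round one on $\Sph^n$, by Graham and Lee \cite{GL}. On the other hand, Gursky and Han \cite{GH} found classes of positive Yamabe constant on $\Sph^7$ with no fill-in on the ball. Their obstruction comes from comparing two conformal invariants. For $g\in[\bar g]$ write
\[
 V(g)=\vol_g(X),\qquad A(g)=\vol_g(M),\qquad
 \cE(g)=\int_XR_g\,dv_g+2\int_MH_g\,d\sigma_g,
\]
where the mean curvature is normalized so that $H=n$ for the Euclidean unit ball. The type-I Escobar--Yamabe constant and the Yamabe constant of the conformal infinity are
\[
 Y_1(\barX,M,[\bar g])=\inf_{g\in[\bar g]}\frac{\cE(g)}{V(g)^{\frac{N-2}N}},
 \qquad
 Y(M,[h])=\inf_{\gamma\in[h]}\frac{\int_MR_\gamma\,d\sigma_\gamma}{\vol_\gamma(M)^{\frac{n-2}n}}.
\]
We abbreviate the first to $Y_1$. With $\omega=\vol(\Sph^n)$, the model values are
\[
 Y_1(\Sph^N_+)=nN\vol(\Sph^N_+)^{2/N},\qquad Y(\Sph^n)=n(n-1)\omega^{2/n}.
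\]
Throughout we assume $Y(M,[h])>0$ and put
\[
 \theta=\left(\frac{Y(M,[h])}{Y(\Sph^n)}\right)^{n/2}.
\]
Then $M$ is connected \cite{WY}, and $\theta\le1$ by Aubin's inequality \cite{Aubin} (by Gauss--Bonnet if $n=2$). In this notation the Gursky--Han inequality is a bound on boundary area.

\begin{theoremletter}[Gursky--Han \cite{GH}]\label{thm:GH}
If a compactification $g$ has $R_g=nN$ and $H_g=0$, then $A(g)\ge\theta\omega$.
\end{theoremletter}

Chen, Lai and Wang \cite{CLW} settled its equality case and proved a sharp inequality for the type-II constant; see also \cite{WW}. Chang and Ge \cite{CG} combined the two inequalities into a lower bound for $Y_1$ that is not sharp. The sharp form was conjectured by Chang and proved by Wu \cite{Wu}.

\begin{theorem}[Chang's conjecture]\label{thm:main}
Let $(X^{n+1},g_+)$, $n\ge2$, be a Poincar\'e--Einstein manifold with $Y(M,[h])>0$. Then
\begin{equation}\label{eq:main}
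 \frac{Y_1(\barX,M,[\bar g])}{Y_1(\Sph^{n+1}_+)}\ge
 \left(\frac{Y(M,[h])}{Y(\Sph^n)}\right)^{\frac n{n+1}},
\end{equation}
and equality holds exactly when $(X,g_+)$ is isometric to $\mathbb H^{n+1}$.
\end{theorem}

For a minimizer $g$ with $R_g=nN$, inequality \eqref{eq:main} says that $V(g)\ge\theta\vol(\Sph^N_+)$, so one has to pass from area to volume. Wu does this on the minimizer itself. He derives a formula for the area--volume defect and bounds it by the error term that Gursky and Han discard, using one-dimensional barriers and separate estimates for $N=3$, $N=4$ and $N\ge5$.

Our proof discards the error term as well, and lets the mean curvature vary instead. Here is the outline. Metrics with $R=nN$ and $H=nc$ are the critical points of a functional $I_c$, whose least min-max level we call $m(c)$. The level $m(0)$ is a multiple of $Y_1^{N/2}$. The parameter $c$ enters $I_c$ only through the term $-cA$, so formally $m'(c)=-A$. The proof of Theorem~\ref{thm:GH} gives $A\ge\theta\omega(1+c^2)^{-n/2}$ for every $c$. Since $m\ge0$, we expect
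\[
 m(0)\ge\theta\omega\int_0^\infty(1+c^2)^{-n/2}\,dc,
\]
and this is precisely \eqref{eq:main}. To make the argument rigorous, we need a critical point only where $m(c)$ lies below the level of the corresponding spherical cap. There it is supplied by a compactness lemma of Han and Li, valid on any compact manifold with boundary and positive $Y_1$.

\begin{remark}
The proof in \cite{Wu} starts from a type-I minimizer, whose existence is drawn from \cite{Escobar,BC} and the positive mass theorem in all dimensions \cite{BW}. We use only existence below the model threshold, as Chang and Ge do for their non-sharp bound. Integrating a curvature inequality for minimizers along a profile is a familiar method in isoperimetric comparison \cite{BP,Kleiner}, and differentiating a min-max level in a parameter goes back to Struwe \cite{Struwe}.
\end{remark}

Section~\ref{sec:area} proves the area bound and Section~\ref{sec:level} integrates it. Section~\ref{sec:proof} deduces Theorem~\ref{thm:main}.

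\section{Compactifications with constant scalar and mean curvature}\label{sec:area}

The following lemma is the Obata-type computation of \cite{GH}, with the mean curvature retained as in \cite{CLW}. The equality case is from \cite{CLW}.

\begin{lemma}\label{lem:area}
Let $g=\rho^2g_+$ be a compactification with $R_g=nNk$ and $H_g=nc$, where $k$ and $c$ are constants. Then $k+c^2>0$ and
\begin{equation}\label{eq:area}
 A(g)\ge\theta\omega\,(k+c^2)^{-n/2}.
\end{equation}
If equality holds with $k=1$ and $c=0$, then $(X,g_+)$ is isometric to $\mathbb H^N$.
\end{lemma}

\begin{proof}
Let $E$ be the trace-free Ricci tensor of $g$, let $\nu$ be the outward unit normal, and let $\gamma=g|_{TM}$. In terms of $g$, the Einstein equation reads
\[
 \rho^2\Ric_g+(n-1)\rho\nabla^2\rho+\bigl(\rho\Delta\rho-n|\nabla\rho|^2\bigr)g=-ng .
\]
Hence $\nabla\rho=-\nu$ on $M$, and
\begin{equation}\label{eq:E}
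 \rho E=-(n-1)\Bigl(\nabla^2\rho-\frac{\Delta\rho}Ng\Bigr)\qquad\text{on }\barX.
\end{equation}
So the second fundamental form $-\nabla^2\rho|_{TM}$ is pure trace, and it equals $c\gamma$. The Gauss equation becomes
\[
 R_\gamma=n(n-1)(k+c^2)-2E(\nu,\nu).
\]
Since $R_g$ is constant, $\operatorname{div}E=0$. The divergence theorem and \eqref{eq:E} give
\[
 \int_ME(\nu,\nu)\,d\sigma_\gamma=-\int_X\langle E,\nabla^2\rho\rangle\,dv_g=\frac1{n-1}\int_X\rho|E|^2\,dv_g\ge0 .
\]
Therefore
\[
 0<Y(M,[h])\,A(g)^{\frac{n-2}n}\le\int_MR_\gamma\,d\sigma_\gamma\le n(n-1)(k+c^2)A(g),
\]
which proves $k+c^2>0$ and \eqref{eq:area}.

Suppose that equality holds with $k=1$ and $c=0$. Then $E=0$, so $\Ric_g=ng$ and $\nabla^2\rho=fg$, with $f=0$ on $M$. The identity $\operatorname{div}\nabla^2\rho=d\Delta\rho+\Ric_g(\nabla\rho,\cdot)$ gives $df=-d\rho$, whence $f=-\rho$. Thus $\rho$ is a positive Dirichlet eigenfunction with eigenvalue $N$. By Reilly's theorem \cite{Reilly}, a compact $N$-manifold with $\Ric\ge(N-1)g$, $H\ge0$ and first Dirichlet eigenvalue $N$ is the unit hemisphere. As $|\nabla\rho|=1$ on $M$, the function $\rho$ is the height function, and $g_+=\rho^{-2}g$ is the hyperbolic metric.
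\end{proof}

In particular $Y_1>0$. Indeed, whenever $Y_1<Y_1(\Sph^N_+)$, the infimum is attained by a smooth metric with $H=0$ and constant scalar curvature of the same sign as $Y_1$ \cite{Cherrier,Escobar}. If $Y_1\le0$, this metric contradicts $k+c^2>0$.

\section{The min-max level and comparison with spherical caps}\label{sec:level}

\subsection{The min-max level}
For $c\ge0$ and $g\in[\bar g]$, define
\begin{gather*}
 I_c(g)=\frac{\cE(g)}{2(n-1)}-\frac n2V(g)-cA(g),\\
 J_c(g)=\max_{t>0}I_c(t^2g),\qquad m(c)=\inf_{g\in[\bar g]}J_c(g).
\end{gather*}
We have $\cE(g)>0$ and
\[
 \frac d{dt}I_c(t^2g)=\frac{t^{n-2}}2\bigl(\cE(g)-2ncA(g)\,t-nNV(g)\,t^2\bigr).
\]
So the maximum is positive and is attained at the unique positive root $t_c$ of the quadratic, which is smooth in $c$. It follows that
\begin{equation}\label{eq:envelope}
 \partial_cJ_c(g)=-t_c^{\,n}A(g),
\end{equation}
and that $m$ is nonnegative and nonincreasing. If $\cE(g)=nNV(g)+2ncA(g)$, in particular if $R_g=nN$ and $H_g=nc$, then
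\begin{equation}\label{eq:value}
 t_c=1,\qquad J_c(g)=I_c(g)=\frac{nV(g)+cA(g)}{n-1}.
\end{equation}
For $c=0$, any $g$ can be rescaled so that $\cE(g)=nNV(g)$, and its Yamabe quotient is then $nNV(g)^{2/N}$. Thus
\begin{equation}\label{eq:m0}
 m(0)=\frac n{n-1}\Bigl(\frac{Y_1}{nN}\Bigr)^{N/2}.
\end{equation}

The model is the cap of radius $r\in(0,\pi/2]$ in the unit sphere $\Sph^N$, where $\cot r=c$. It has $R=nN$, $H=nc$, boundary area $\omega\sin^nr$ and volume $\omega\int_0^r\sin^ns\,ds$. Let $S(c)$ be its level \eqref{eq:value}. Since
\[
 n\sin^nr+(\cos r\sin^{n-1}r)'=(n-1)\sin^{n-2}r,
\]
we find
\begin{equation}\label{eq:S}
 S(c)=\omega\int_0^r\sin^{n-2}s\,ds=\omega\int_c^\infty(1+s^2)^{-n/2}\,ds .
\end{equation}
Also $S(0)=\frac n{n-1}\vol(\Sph^N_+)$ by \eqref{eq:value}, so \eqref{eq:m0} gives
\begin{equation}\label{eq:ratio}
 \frac{m(0)}{S(0)}=\left(\frac{Y_1}{Y_1(\Sph^N_+)}\right)^{N/2}.
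\end{equation}

\subsection{Existence below the level of the cap}
Writing $g=u^{4/(n-1)}\bar g$ turns $\cE$ into the quadratic form
\[
 \cE[u]=\int_X\Bigl(\frac{4n}{n-1}|du|_{\bar g}^2+R_{\bar g}u^2\Bigr)dv_{\bar g}+2\int_MH_{\bar g}u^2\,d\sigma_{\bar g}.
\]
With $u_+$ in place of $u$ in the volume and area terms, $I_c$ becomes a $C^1$ functional on $H^1(\barX)$. We quote the following result of Han and Li \cite{HL1,HL2} in the form proved by Chen, Ruan and Sun \cite[Lemma~2.1]{CRS}.

\begin{theoremletter}[Han--Li]\label{thm:HL}
Let $(\barX^N,\bar g)$, $N\ge3$, be a smooth compact manifold with boundary and $Y_1>0$, and let $c\ge0$. If $I_c(u_j)\to\ell\in(0,S(c))$ and $I_c'(u_j)\to0$, then a subsequence converges in $H^1$ to a smooth positive function $u$, and $u^{4/(n-1)}\bar g$ has $R=nN$ and $H=nc$.
\end{theoremletter}

To match the normalizations: the functional of \cite{CRS}, with parameter $(n-1)c$, is $2^{2-n}(n-1)I_c(4u^{4/(n-1)}\bar g)$, and the threshold there is $2^{2-n}(n-1)S(c)$.

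\begin{lemma}\label{lem:slope}
If $m(c)<S(c)$, there is $g\in[\bar g]$ with $R_g=nN$ and $H_g=nc$ such that
\begin{equation}\label{eq:slope}
 m(c+\eps)\le m(c)-\eps A(g)+o(\eps)\qquad\text{as }\eps\downarrow0 .
\end{equation}
\end{lemma}

\begin{proof}
Since $Y_1>0$, the form $\cE$ is coercive on $H^1$, so $I_c\ge\delta>0$ on a small sphere about the origin. Choose $g_j$ with $S(c)>J_c(g_j)\to m(c)$. Apply the mountain pass lemma \cite{AR} to paths from $0$ to a distant point on the ray through $g_j$. With Theorem~\ref{thm:HL}, it gives a smooth positive critical point at a level in $[\delta,J_c(g_j)]$. By \eqref{eq:value} this level is at least $m(c)$. By Theorem~\ref{thm:HL} again, these critical points subconverge to a metric $g$ with $R_g=nN$, $H_g=nc$ and $J_c(g)=m(c)$. Now \eqref{eq:slope} follows from $m(c+\eps)\le J_{c+\eps}(g)$, \eqref{eq:envelope} and $t_c=1$.
\end{proof}

\subsection{The comparison}

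\begin{proposition}\label{prop:compare}
For every $c\ge0$ we have $m(c)\ge\theta S(c)$.
\end{proposition}

\begin{proof}
Otherwise there are $a\ge0$ and $0<\tau<\theta$ such that $F=m-\tau S$ satisfies $F(a)<0$. Since $m\ge0$ and $S(c)\to0$ as $c\to\infty$, the number
\[
 b=\sup\{c\ge a: F(c)\le F(a)\}
\]
is finite. Since $m$ is nonincreasing and $S$ is continuous, $F(b)\le F(a)<0$. Thus $m(b)<\tau S(b)<S(b)$, and Lemma~\ref{lem:slope} provides a metric $g$ at $c=b$. By \eqref{eq:area} and \eqref{eq:S}, $A(g)\ge-\theta S'(b)$. Hence
\[
 F(b+\eps)\le F(b)+\eps(\theta-\tau)S'(b)+o(\eps)<F(b)
\]
for small $\eps>0$, because $S'(b)<0$. This contradicts the definition of $b$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\subsection{The relative comparison inequality}
By \eqref{eq:ratio} and Proposition~\ref{prop:compare} with $c=0$,
\[
 \frac{Y_1}{Y_1(\Sph^N_+)}\ge\theta^{2/N}=\left(\frac{Y(M,[h])}{Y(\Sph^n)}\right)^{n/N}.
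\]
This is \eqref{eq:main}.

\subsection{Rigidity}
For $\mathbb H^N$ both sides of \eqref{eq:main} equal $1$. Conversely, assume equality, that is, $m(0)=\theta S(0)$.

If $\theta<1$, Lemma~\ref{lem:slope} applies at $c=0$. Together with Proposition~\ref{prop:compare} it gives
\[
 \theta S(\eps)\le m(\eps)\le\theta S(0)-\eps A(g)+o(\eps).
\]
So $A(g)\le-\theta S'(0)=\theta\omega$, and we are in the equality case of Lemma~\ref{lem:area}.

If $\theta=1$, then $Y_1=Y_1(\Sph^N_+)$, and the next lemma completes the proof of Theorem~\ref{thm:main}. This case is already known: for $n\ge3$ it follows from the volume comparison of Dutta--Javaheri \cite{DJ} and Li--Qing--Shi \cite{LQS}. We include a direct proof. It uses their idea of a test function built from the distance to a point, which Wang and Zhou \cite[Section~6]{WZ} applied to the Escobar--Yamabe constants.

\begin{lemma}
If $Y_1=Y_1(\Sph^N_+)$, then $(X,g_+)$ is isometric to $\mathbb H^N$.
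\end{lemma}

\begin{proof}
Take $\bar g=x^2g_+$ with $x$ a geodesic defining function \cite{GL}, so that $\bar g=dx^2+h_x$ on a collar $\{x\le x_0\}$. On $M$ the $\bar g$-Hessian of $x$ is pure trace by \eqref{eq:E} and vanishes in the normal direction, so $H_{\bar g}=0$. Fix $p$ outside the collar, and set
\[
 d=\operatorname{dist}_{g_+}(p,\cdot),\qquad u=(x\cosh d)^{-\frac{n-1}2}.
\]

We first control $u$ near $M$. Put $t=-\log x$. On the collar $g_+=dt^2+e^{2t}h_x$, so $d-t$ is bounded, and hence so is $u$. If $x_0$ is small, then $\nabla^2_{g_+}t\ge\frac34(g_+-dt^2)$ there. Follow a minimizing geodesic from $p$ to a point of the collar, with arclength $s$ measured from its last entry into the collar. Then $y=dt/ds$ satisfies $y(0)\ge0$ and $y'\ge\frac34(1-y^2)$, so $y\ge\tanh(3s/4)$. Since $s\ge t+\log x_0$, we get $1-\partial_td=O(x^{3/2})$ almost everywhere. Therefore
\[
 |\nabla t-\tanh d\;\nabla d|_{g_+}^2\le2(1-\tanh d\;\partial_td)=O(x^{3/2}).
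\]
As $\nabla\log u=\frac{n-1}2(\nabla t-\tanh d\;\nabla d)$, this yields
\begin{equation}\label{eq:u}
 |du|_{\bar g}^2=O(x^{-1/2}),\qquad \partial_xu=O(x^{1/2}).
\end{equation}
In particular $u\in H^1(\barX)$.

On $\mathbb H^N$, the metric $(\cosh d)^{-2}g_+$ is that of the unit hemisphere, with scalar curvature $nN$. On $X$, Laplacian comparison gives $\Delta_{g_+}d\le n\coth d$ in the sense of distributions. Since $(\cosh d)^{-(n-1)/2}$ decreases in $d$, conformal covariance gives
\[
 -\frac{4n}{n-1}\Delta_{\bar g}u+R_{\bar g}u\le nNu^{\frac{n+3}{n-1}}\qquad\text{weakly in }X.
\]
Test this against $\chi_\eps u$, where $\chi_\eps$ rises linearly in $x$ from $0$ at $x=\eps$ to $1$ at $x=2\eps$. By \eqref{eq:u}, the term containing $d\chi_\eps$ is $O(\eps^{1/2})$. Letting $\eps\to0$, we obtain
\[
 \cE[u]\le nNW,\qquad W:=\int_Xu^{\frac{2N}{n-1}}\,dv_{\bar g}=\int_X(\cosh d)^{-N}\,dv_{g_+}.
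\]
Thus $Y_1\le nNW^{2/N}$, and the hypothesis gives $W\ge\vol(\Sph^N_+)$. On the other hand,
\[
 W=\int_0^\infty\vol_{g_+}\bigl(B_r(p)\bigr)\,\frac{N\sinh r}{\cosh^{N+1}r}\,dr\le\vol(\Sph^N_+)
\]
by Bishop's comparison theorem, with equality only if every ball $B_r(p)$ has the hyperbolic volume. The equality case of Bishop's theorem shows that $(X,g_+)$ is isometric to $\mathbb H^N$.
\end{proof}

\end{document}
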